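\documentclass[a4paper,12pt]{amsart}
\usepackage[left=2cm,top=2.5cm,right=2cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}{Claim}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\title[Time-Frequency Translates of Ultimately Positive Functions]
{Time-Frequency Translates of Ultimately Positive Functions and the Triangle Inequality}
\author{Claude}
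\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Malikiosis and Poursalidis state two linear independence theorems for Gabor
systems generated by an ultimately positive function. We derive the first,
which allows one rational relation among the frequencies, in full generality
from an elementary inequality for unit vectors. The same inequality replaces
the Lonely Runner theorem in the second, which concerns four-point sets. We
prove the second theorem for all four-point sets outside an explicit family of
nonconvex kites. We do not settle that family, and an example shows that the
original argument does not settle it either.
\end{abstract}

\maketitle

\section{Introduction}

Write $e(x)=e^{2\pi ix}$, and let $T_\tau f(t)=f(t-\tau)$ and
$M_\om f(t)=e(\om t)f(t)$. To a function $f\in L^2(\RR)$ and a finite set
$\La\subset\RR^2$ one attaches the \emph{Gabor system}
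\[
\cG(f,\La)=\{M_\om T_\tau f:(\tau,\om)\in\La\}.
\]
In 1996, Heil, Ramanathan and Topiwala proposed the following.

\begin{conj}[\cite{HRT}]
The system $\cG(f,\La)$ is linearly independent whenever $f\neq0$.
\end{conj}

This is true for subsets of lattices, by Linnell \cite{Linnell}, and for two
pairs of points on parallel lines, by Demeter and Zaharescu \cite{Demeter,DZ}.
In general it is false. Faulhuber, Petersen, van Velthoven and Voigtlaender
\cite{FPVV} found a counterexample in 2026, and four points already suffice
\cite{Dai,Oussa}. It remains to decide which conditions on $f$ and $\La$ force
independence. Guan and Okoudjou \cite{GO} treat real-valued $f$ on certain
four-point sets. We consider a condition studied by Benedetto and Bourouihiya
\cite{BB}.

\begin{defn}
We say that $f:\RR\to\CC$ is \emph{ultimately positive} if $f(t)>0$ for all
sufficiently large $t$.
\end{defn}

\begin{defn}
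The \emph{affine dimension} over $\QQ$ of a finite set of reals is the
dimension of the $\QQ$-span of its differences.
\end{defn}

Rationally independent frequencies were handled in \cite{BB}. The first main
theorem of Malikiosis and Poursalidis admits one relation, and we prove it
exactly as they state it.

\begin{thm}[{\cite[Theorem 1.4]{MP}}]\label{thm:one}
Suppose that $f\in L^2(\RR)$ is ultimately positive, that
$\La=\{(\tau_k,\om_k)\}_{k=0}^N$, and that $\{\om_0,\dots,\om_N\}$ has affine
dimension at least $N-1$ over $\QQ$. Then $\cG(f,\La)$ is linearly independent.
\end{thm}

Their second main theorem \cite[Theorem 1.5]{MP} asserts the same conclusion
for every set of four points. Call a set \emph{exceptional} if it is a
translate of
\begin{equation}\label{eq:exceptional}
\{(\alpha,0),(\beta,0),(0,\om),(0,-\om)\},\quad\text{where }\
\alpha\beta>0,\quad \min(|\alpha|,|\beta|)>\frac1{2\om}>0,\quad
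\frac\alpha\beta\notin\QQ .
\end{equation}

\begin{thm}\label{thm:four}
Suppose that $f\in L^2(\RR)$ is ultimately positive and that $\La$ is a
four-point set which is not exceptional. Then $\cG(f,\La)$ is linearly
independent.
\end{thm}

This falls short of the statement in \cite{MP}: \emph{we do not prove
independence for exceptional sets}. However, the argument in \cite{MP} has a
gap, which we explain in Section~\ref{sec:exceptional}. The gap affects every
exceptional set, as well as the sets with exactly three equal frequencies and
the remaining kites with this symmetry. Theorem~\ref{thm:four} covers all the
cases that argument establishes, and it closes the gap for all sets other than
\eqref{eq:exceptional}.

As in \cite{BB,MP}, we read a dependence relation as saying that certain points
running on the unit circle always admit a vanishing combination with positive
weights. In \cite{MP} this is contradicted by locating a suitable moment. That
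requires a simultaneous approximation lemma of Meyer, the shifted Lonely Runner
theorem for three runners with its extremal cases \cite{CMNS}, and a separate
analysis of the speeds $1:2:3$. We observe instead that the \emph{unweighted}
sum of the runners must stay small (Lemma~\ref{lem:main}), while its mean
square is too large for that. A second observation, Proposition~\ref{prop:ore},
deals with repeated frequencies and removes the need for the ergodic theorem.

Theorem~\ref{thm:one} is proved in Section~\ref{sec:runners}, using only the
classical theorem of Kronecker. Theorem~\ref{thm:four} is proved in
Section~\ref{sec:four}. Linnell's theorem is quoted once, only to add the
condition $\alpha/\beta\notin\QQ$ to \eqref{eq:exceptional}.

\section{Preliminaries}\label{sec:prelim}

Let $f\in L^2(\RR)$ be ultimately positive, and suppose that $\cG(f,\La)$ is
dependent, with coefficients $c_k=|c_k|e(\theta_k)$. Discard the points with
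$c_k=0$. This preserves the hypothesis of Theorem~\ref{thm:one}, since removing
a point lowers the affine dimension by at most one. The relation becomes
\begin{equation}\label{eq:rel}
\sum_{k=0}^N a_k(t)z_k(t)=0\quad\text{a.e.},\qquad
a_k(t)=|c_k|f(t-\tau_k),\quad z_k(t)=e(\theta_k+\om_kt).
\end{equation}
We call the $z_k$ \emph{runners}. The weights $a_k(t)$ are positive for large
$t$. Multiplying \eqref{eq:rel} by $\overline{z_j(t)}$, or shifting $t$, gives
a relation of the same form for the same $f$ and a translate of $\La$. Hence we
may arrange that $z_j\equiv1$ and $\tau_l=0$, for any chosen $j$ and $l$.

Let $\cT$ be the algebra of finite linear combinations of translations. The
Fourier transform turns a nonzero element of $\cT$ into multiplication by a
nonzero trigonometric polynomial, whose zeros are isolated. So $\cT$ is
commutative, and its nonzero elements are injective on $L^2(\RR)$. In
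particular, \emph{the frequencies in \eqref{eq:rel} are not all equal}.

The next two propositions are needed only for Theorem~\ref{thm:four}. By a
half-line we always mean an interval $[b,\infty)$.

\begin{prop}[\cite{HRT}]\label{prop:halfline}
If a nonzero $h\in L^2(\RR)$ vanishes a.e.\ on a half-line, then all its finite
Gabor systems are linearly independent.
\end{prop}

\begin{proof}
Take the least $b$ with $h=0$ a.e.\ on $[b,\infty)$. A dependence can be
written as $\sum_jp_j(t)h(t-\sigma_j)=0$, with nonzero trigonometric
polynomials $p_j$ and $\sigma_1>\sigma_2>\cdots$. For $t$ just below
$b+\sigma_1$ only the first term survives. So $h=0$ a.e.\ just below $b$,
contrary to the choice of $b$.
\end{proof}

For $R\in\cT$ put $R^\om=M_\om RM_{-\om}$. This lies in $\cT$, because
$M_\om T_\tau M_{-\om}=e(\om\tau)T_\tau$.

\begin{prop}\label{prop:ore}
Suppose that a nonzero $f\in L^2(\RR)$ has a dependent finite Gabor system. If
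$R\in\cT$ and $Rf$ vanishes a.e.\ on a half-line, then $R=0$.
\end{prop}

\begin{proof}
Write the dependence as $\sum_jP_jM_{\nu_j}f=0$, with distinct $\nu_j$ and
nonzero $P_j\in\cT$. Apply $\prod_lR^{\nu_l}$ and use
$R^{\nu_j}M_{\nu_j}=M_{\nu_j}R$ to get
\[
\sum_j\Bigl(P_j\prod_{l\neq j}R^{\nu_l}\Bigr)M_{\nu_j}(Rf)=0 .
\]
If $R\neq0$, then $Rf$ and the operators in parentheses are nonzero. This
contradicts Proposition~\ref{prop:halfline} for $h=Rf$.
\end{proof}

This is the familiar common multiple device of Ore. A special instance of it
occurs in \cite[\S5.5.1]{MP}.

\section{Runners on the Unit Circle}\label{sec:runners}

Both theorems rest on the following inequality, which may well be folklore.

\begin{lemma}\label{lem:main}
If $|z_0|=\dots=|z_N|=1$ and $\sum_ka_kz_k=0$ with all $a_k>0$, then
$|\sum_kz_k|\leq N-1$.
\end{lemma}

\begin{proof}
Scale and renumber so that $a_0=\max_ka_k=1$. Then
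$\sum_{k\geq1}a_k\geq|z_0|=1$, and so
\[
\Bigl|\sum_{k\geq0}z_k\Bigr|=\Bigl|\sum_{k\geq1}(1-a_k)z_k\Bigr|
\leq N-\sum_{k\geq1}a_k\leq N-1.\qedhere
\]
\end{proof}

The runners are continuous, so \eqref{eq:rel} implies
\begin{equation}\label{eq:small}
|z_0(t)+\dots+z_N(t)|\leq N-1\qquad\text{for all large }t.
\end{equation}
We compare this with the mean value
$\cM(F)=\lim_{T\to\infty}\frac1T\int_0^TF$. The mean of $t\mapsto e(\nu t)$ is
zero for $\nu\neq0$. Hence the mean square of a trigonometric polynomial is the
sum of the squared moduli of its coefficients.

Recall Kronecker's theorem \cite[Theorem 444]{HW}: \emph{if
$\nu_1,\dots,\nu_d\in\RR$ are linearly independent over $\QQ$ and
$x_1,\dots,x_d\in\RR$, then there are $t_n\to+\infty$ such that
$\nu_kt_n\to x_k$ modulo $1$ for every $k$.}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Assume \eqref{eq:rel}, and renumber so that $\om_1,\dots,\om_N$ are affinely
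independent over $\QQ$.

Suppose first that $\om_0=\sum_{k\geq1}r_k\om_k$, with rational $r_k$ of sum
$1$ that do not all lie in $\{0,1\}$. Then $N\geq2$, and we may assume that
$r_1\notin\{0,1\}$ and $z_N\equiv1$. Let $q$ be a common denominator of the
$r_k$, and fix $s\in\RR$. Kronecker's theorem for $\om_1/q,\dots,\om_{N-1}/q$
gives $t_n\to+\infty$ such that, modulo $q$,
\[
\om_1t_n\to s-\theta_1,\qquad \om_kt_n\to-\theta_k\quad(2\leq k\leq N-1).
\]
Along this sequence $z_1\to e(s)$, the runners $z_2,\dots,z_N$ tend to $1$, and
$z_0\to e(\theta+r_1s)$, where $\theta$ does not depend on $s$. By
\eqref{eq:small},
\[
|N-1+e(s)+e(\theta+r_1s)|\leq N-1\qquad\text{for every }s\in\RR.
\]
But $0,1,r_1$ are distinct, so the left side has mean square $(N-1)^2+2$, a
contradiction.

Otherwise, either $\om_0,\dots,\om_N$ are affinely independent, or $\om_0$
equals another frequency, say $\om_1$. Here we take imaginary parts, as in
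\cite{BB,MP}. Arrange that $z_1\equiv1$. At least one runner moves, the moving
runners have linearly independent frequencies, and only $z_0$ and $z_1$ can be
stationary. Choose $\epsilon=\pm1$ so that $\epsilon\im z_k\geq0$ for the
stationary runners. By Kronecker's theorem, there are intervals arbitrarily far
to the right on which all the moving runners are close to $\epsilon i$. On such
an interval $\epsilon\im\sum_ka_kz_k>0$, contradicting \eqref{eq:rel}.
\end{proof}

\section{Proof of Theorem \ref{thm:four}}\label{sec:four}

Assume \eqref{eq:rel}. The frequencies are not all equal, so
Theorem~\ref{thm:one} excludes $N\leq2$. Thus $N=3$, and we sort the cases by
which frequencies coincide.

\subsection{Case 1: four distinct frequencies}
Let $\om_0<\om_1<\om_2<\om_3$, and put
\[
Q=4-|z_0+z_1+z_2+z_3|^2=-\sum_{j\neq k}z_j\overline{z_k}.
\]
Then $\cM(Q)=0$, and $Q(t)\geq0$ for large $t$ by \eqref{eq:small}. The
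frequency $\om_3-\om_0$ occurs in only one term of $Q$. Therefore
\[
1=|\cM(Q\,z_0\overline{z_3})|\leq\cM(|Q|)=\cM(Q)=0,
\]
which is absurd.

\subsection{Case 2: three equal frequencies}
Let $\om_0=\om_1=\om_2\neq\om_3$, and arrange that $\om_3=\tau_3=0$. The
relation reads $f=M_\om Pf$, where $P\in\cT$ has three terms. We use complex
conjugation, as is done for real-valued functions in \cite{GO,Okoudjou}. Let
$\overline P$ be $P$ with conjugated coefficients. Since $f$ is real on a
half-line, $f=M_{-\om}\overline Pf$ a.e.\ on a half-line. Substituting this
into the relation gives $f=P^\om\overline Pf$ a.e.\ on a half-line. By
Proposition~\ref{prop:ore}, $P^\om\overline P$ is the identity. This is
impossible, because $P^\om\overline P$ contains the two distinct translations
by $2\min_{k\leq2}\tau_k$ and $2\max_{k\leq2}\tau_k$ with nonzero coefficients.

\subsection{Case 3: a frequency occurring exactly twice}
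Arrange that $\om_0=\om_1=0$ and $\om_2,\om_3\neq0$, so that $z_0$ and $z_1$
are constant.

\begin{claim}\label{claim:two}
If $|\zeta|=1$, $\im\zeta z_0\geq0$ and $\im\zeta z_1\geq0$, then
$\im\zeta z_3\equiv-\im\zeta z_2$.
\end{claim}

\begin{proof}[Proof of Claim]
Put $s_k=\im\zeta z_k$, and suppose by symmetry that $|\om_2|\leq|\om_3|$. Far
to the right, take an open interval $I$ of length $1/(2|\om_2|)$ on which
$s_2>0$. Multiplying \eqref{eq:rel} by $\zeta$ and taking imaginary parts shows
that $s_3\leq0$ on $I$. The maximal intervals on which $s_3\leq0$ have length
$1/(2|\om_3|)\leq|I|$. Hence $|\om_2|=|\om_3|$ and the closure of $I$ is one of
these intervals, which means that $s_3\equiv-s_2$.
\end{proof}

If $z_1\neq-z_0$, the Claim applies to a whole arc of values of $\zeta$. Then
$z_3\equiv-z_2$, so $\om_2=\om_3$, and we exchange the roles of the two pairs.
We may therefore assume that $z_0=1$ and $z_1=-1$.

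By the Claim with $\zeta=1$, the imaginary part of \eqref{eq:rel} is
$(a_2-a_3)\im z_2=0$ for almost all large $t$. So
$(|c_2|T_{\tau_2}-|c_3|T_{\tau_3})f$ vanishes a.e.\ on a half-line, and
Proposition~\ref{prop:ore} gives $\tau_2=\tau_3$ and $|c_2|=|c_3|$. The points
of $\La$ are distinct, so $\om_3\neq\om_2$. Now $\im z_3\equiv-\im z_2$ forces
$\om_3=-\om_2$ and $z_3=\overline{z_2}$.

After arranging that $\tau_2=0$, we are left with
$\La=\{(\alpha,0),(\beta,0),(0,\om),(0,-\om)\}$ and
\begin{equation}\label{eq:kite}
af(t-\alpha)-bf(t-\beta)=V(t)f(t)\quad\text{a.e.},\qquad
V(t)=\cos2\pi(\om t+\theta),
\end{equation}
where $a,b,\om>0$ and $\alpha\neq\beta$. Changing the sign of both sides if
necessary, we may assume that $|\alpha|\leq|\beta|$.

\subsection{The kite equation \eqref{eq:kite}}
We use a Green-type identity. For $m\in(\ZZ-2\theta)/\om$ we have
$V(m-t)=V(t)$, so $g(t)=f(m-t)$ satisfies
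$ag(t+\alpha)-bg(t+\beta)=V(t)g(t)$. The functions
\[
A(t)=af(t-\alpha)g(t),\qquad B(t)=bf(t-\beta)g(t)
\]
are integrable, and the equations for $f$ and $g$ give
\[
A(t)-B(t)=V(t)f(t)g(t)=A(t+\alpha)-B(t+\beta).
\]
Integrating over $[s,\infty)$, we obtain an identity between oriented
integrals:
\begin{equation}\label{eq:green}
\int_s^{s+\alpha}A=\int_s^{s+\beta}B .
\end{equation}
Take $s$ large, and then $m$ large. Then $A$, $B$ and $fg$ are positive on the
smallest interval containing $s$, $s+\alpha$ and $s+\beta$. The two sides of
\eqref{eq:green} have the signs of $\alpha$ and $\beta$, so $\alpha\beta>0$ and
$|\alpha|<|\beta|$. Subtracting $\int_s^{s+\alpha}B$ gives
\[
\int_s^{s+\alpha}Vfg=\int_{s+\alpha}^{s+\beta}B,
\]
and the right side has the sign of $\alpha$. If $|\alpha|\leq1/(2\om)$, we
could have chosen $s$ so that $V\leq0$ between $s$ and $s+\alpha$, a
contradiction. Hence $|\alpha|>1/(2\om)$.

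Finally, Linnell's theorem \cite{Linnell} states that $\cG(f,\La)$ is
independent for every nonzero $f\in L^2(\RR)$ when $\La$ is a finite subset of
a lattice. So $\alpha/\beta\notin\QQ$. Thus $\La$ is exceptional, and
Theorem~\ref{thm:four} is proved. \qed

\section{The Exceptional Sets}\label{sec:exceptional}

Claim~1 in \cite[\S5.2]{MP} says that, when $\om_0=\om_1<\om_2<\om_3$, the
dependence relation cannot hold even on a half-line where $f$ is positive. The
same argument is then said to cover $\om_0<\om_1=\om_2<\om_3$, and in
\cite[\S5.3]{MP} the case of three equal frequencies is reduced to the
frequencies $-\om,0,0,\om$. But the argument needs two runners with different
\emph{absolute} speeds. When the repeated frequency is the midpoint of the
other two, the runners can be mirror images of each other, and the half-line
statement is false.

Here is an example on an exceptional set. Write
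$\log(2-\cos2\pi t)=\mu+\sum_{n\neq0}\gamma_ne(nt)$. The $\gamma_n$ decay
exponentially, and $|e(-n\sqrt2)-1|\geq c/|n|$ for some $c>0$. Hence
\[
\varphi(t)=\sum_{n\neq0}\frac{\gamma_n\,e(nt)}{e(-n\sqrt2)-1}
\]
is real, continuous and $1$-periodic, and
$\varphi(t-\sqrt2)-\varphi(t)=\log(2-\cos2\pi t)-\mu$. Put
$f(t)=\exp(\varphi(t)-t)$ for $t\geq0$, and $f(t)=0$ for $t<0$. Then
$f\in L^2(\RR)$ is ultimately positive, and
\[
2\exp(-1)\,f(t-1)-\exp(\mu-\sqrt2)\,f(t-\sqrt2)=\cos(2\pi t)f(t)
\qquad\text{for all }t\geq\sqrt2 .
\]
This is \eqref{eq:kite} on a half-line, with $\alpha=\om=1$ and $\beta=\sqrt2$.

The example does not refute \cite[Theorem 1.5]{MP}, since the relation fails
further to the left. It does show that no argument which uses the relation only
for large $t$ can prove that theorem. The result of \cite{GO} does not apply
either, as it concerns sets of the form $\{(0,0),(0,1),(s,0),(a,b)\}$. By
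Section~\ref{sec:four}, the unrestricted four-point statement is equivalent to
the assertion that \eqref{eq:kite} has no ultimately positive solution in
$L^2(\RR)$ when $a,b>0$ and $\alpha,\beta,\om$ satisfy \eqref{eq:exceptional}.
To our knowledge, this is open.

\end{document}
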